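\documentclass[11pt,a4paper]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Sharp stability for the Theodorsen equation]{Sharp Stability of the
Conformal Parametrisation of Star-Shaped Domains and Persistence of Elliptic
Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
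Arioli recently proved, with computer assistance, that the solution of the
Theodorsen equation and certain solutions of $-\Delta v=v^3$ are stable in small
neighborhoods of eleven star-shaped planar domains. We prove stability at every
star-shaped domain with a continuous positive boundary function $r$, without
computer assistance. The boundary correspondence is a Lipschitz function of
$\log r$, from $L^\infty$ to $L^1$, with best constant $1$. We also find the best
$L^p$ constants under a bound on the slope. In weighted Wiener algebras we obtain
explicit Lipschitz estimates throughout the cone of positive boundary functions,
and we determine the order of the exponent that governs the loss of weight.

For the elliptic problem, every nondegenerate solution persists under uniformly
small perturbations of $r$, with an explicit radius and Lipschitz constant. The
sets of least energy positive and sign-changing solutions are H\"older stable at
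every domain. Global persistence is false: no nontrivial solution can be chosen
continuously on the whole cone.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the dependence on the domain of the Riemann map and of the
solutions of
\begin{equation}\label{eq:pde}
\begin{cases}
-\Delta v=v^3,&\text{in }\Omega_r,\\
v=0,&\text{on }\partial\Omega_r,
\end{cases}
\end{equation}
where $r$ is positive, continuous and $2\pi$-periodic, and
\[
\Omega_r=\{\lambda e^{i\theta}:0\le\lambda<r(\theta)\}.
\]
Let $f_r:\D\to\Omega_r$ be the conformal map with $f_r(0)=0$ and $f_r'(0)>0$. Its
boundary values are $f_r(e^{it})=r(t+u_r(t))e^{i(t+u_r(t))}$, where $u_r$ solves
the Theodorsen equation
\begin{equation}\label{eq:theo}
u=\mathcal H\bigl[\log r(\,\cdot+u(\cdot))\bigr]
\end{equation}
and $\mathcal H$ is the periodic Hilbert transform. The substitution
$w=v\circ f_r$ turns \eqref{eq:pde} into
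\begin{equation}\label{eq:disk}
-\Delta w=q_rw^3\ \text{ in }\D,\qquad w=0\ \text{ on }\partial\D,
\qquad q_r=|f_r'|^2 .
\end{equation}

Arioli \cite[Theorems 2.1 and 2.2]{Arioli} proved quantitative stability of the
chain
\begin{equation}\label{eq:chain}
r\longmapsto u_r\longmapsto f_r\longmapsto q_r\longmapsto v_r
\end{equation}
near eleven trigonometric polynomials $r_0$. He inverts the linearisation of
\eqref{eq:theo} by a Wiener--Hopf factorisation and verifies a contraction
estimate in interval arithmetic. The resulting neighborhoods are balls in a space
of analytic functions. Their radii lie between $2^{-35}$ and $2^{-22}$ for the
conformal map, and between $2^{-64}$ and $2^{-39}$ for the elliptic solution. We
ask whether \eqref{eq:chain} is stable on the whole class of star-shaped domains.
The answer is yes for the first three arrows. The last arrow is locally stable, in
a sense made precise below, but it has no global continuous definition.

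Existence and uniqueness of a continuous solution of \eqref{eq:theo} are
classical; see \cite[Ch.~II]{Gaier} and \cite{Wolfersdorf}. So is stability in
$L^2$ when $\sup|r'/r|<1$, since \eqref{eq:theo} is then a contraction. Estimates
for nearly circular or regular variable domains go back to Marchenko, Warschawski
and Gaier; see \cite{Gaier62,Warschawski}. Our basic estimate requires neither
smallness nor regularity:
\begin{equation}\label{eq:basic}
\frac1{2\pi}\int_0^{2\pi}|u_{r_1}-u_{r_2}|\,dt\le\max|\log r_1-\log r_2| .
\end{equation}
It holds because $\log(f_{r_1}/f_{r_2})$ omits two real half-lines. Subordination
was used for a single starlike map by Barnard and Lewis \cite{BL}, and harmonic
majorants are a familiar source of sharp inequalities for conjugate functions
\cite{Pichorides}. Here we apply these ideas to the quotient of two maps. Combined
with Schwarz reflection, they also give Lipschitz estimates in Wiener norms, and no
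linear operator has to be inverted. The admissible weight is then limited by the
crowding of harmonic measure (see \cite{Wegmann}), which we bound from both sides.

For \eqref{eq:pde}, the existence of positive and sign-changing solutions follows
from variational methods \cite{BWW,CCN,Willem}. Qualitative persistence of
nondegenerate solutions under rough perturbations is due to Dancer \cite{Dancer},
and conformal weights were used for the stability of eigenvalues in \cite{BGU}.
What we add is a rate, an explicit radius that involves no smoothness of the
boundary, and the global obstruction. The obstruction contrasts with the convex
case, where the positive solution has just been shown to be unique and
nondegenerate \cite{BCDT,CLPZZ}.

Section~\ref{sec:main} contains the notation and the statements.
Section~\ref{sec:theo} proves \eqref{eq:basic} and its $L^p$ versions, and
Section~\ref{sec:wiener} treats the Wiener norms. Section~\ref{sec:ref} returns to
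four of the domains of \cite{Arioli}. The elliptic problem is the subject of
Section~\ref{sec:pde}, and Section~\ref{sec:open} lists what remains open. The
appendix transfers the elliptic estimates to the Zernike algebra.

\section{Functional setting and main results}\label{sec:main}

Let $\cP$ be the set of positive continuous $2\pi$-periodic functions, with the
distance
\[
\delta(r_1,r_2)=\max|\log r_1-\log r_2| .
\]
On the circle, $L^p$ norms refer to the measure $dt/2\pi$. For $0<\alpha\le1$ put
$c_\alpha=\bigl(\int_0^{\pi/2}\cos^\alpha x\,dx\bigr)^{-1}$.

\begin{theorem}[Sharp stability of the boundary correspondence]\label{thm:A}
\leavevmode
\begin{enumerate}
\item For all $r_1,r_2\in\cP$,
\[
\|u_{r_1}-u_{r_2}\|_{L^1}\le\delta(r_1,r_2),
\]
and the constant $1$ is best possible.
\item Let $0<\alpha<1$ and $1\le p<\infty$. The smallest $C$ such that
$\|u_{r_1}-u_{r_2}\|_{L^p}\le C\delta(r_1,r_2)$ whenever $r_1,r_2\in\cP$ and
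$\log r_2$ has Lipschitz constant at most $\tan(\pi\alpha/2)$ is
\[
C(p,\alpha)=c_\alpha\cos\frac{\pi\alpha}2
\left[\frac2\pi\int_0^\infty\Bigl(\int_0^y\sinh^\alpha x\,dx\Bigr)^p
\frac{dy}{\cosh y}\right]^{1/p}.
\]
It is finite if and only if $p\alpha<1$.
\end{enumerate}
\end{theorem}

For $p=2$, the range $\alpha<1/2$ is exactly the classical condition
$\sup|r'/r|<1$.

As in \cite{Arioli}, $\cA_\rho$ is the Banach algebra of real series
$u=a_0+\sum_{k\ge1}(a_k\cos kt+b_k\sin kt)$ with finite norm
\[
\|u\|_\rho=|a_0|+\sum_{k\ge1}(|a_k|+|b_k|)\rho^k .
\]
For a power series we write $\|\sum f_k\zeta^k\|_\rho=\sum|f_k|\rho^k$. The cone
$\cP_\sigma=\cP\cap\cA_\sigma$ is the union of the sets
\[
\cP_\sigma(\Lambda)=\{r\in\cP_\sigma:\|r\|_\sigma\le\Lambda\min r\},
\qquad\Lambda\ge1 .
\]
Since $\cA_\sigma\subset\cA_e$ for $\sigma>e$, we state the next result for
$\sigma\le e$.

\begin{theorem}[Global stability of the conformal parametrisation]\label{thm:B}
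Let $1<\sigma\le e$ and $\Lambda\ge1$, and define $n$ and $\rho$ by
\[
n=\frac{\Lambda^{1/4}}{\log\sigma},\qquad\log\rho=e^{-43n}.
\]
\begin{enumerate}
\item If $r\in\cP_\sigma(\Lambda)$, then $u_r\in\cA_\rho$, the map $f_r$ extends
holomorphically to $|\zeta|<\rho^2$, and
$\|f_r\|_\rho\le2\|r\|_\sigma/\log\rho$.
\item If $r_1,r_2\in\cP_\sigma(\Lambda)$ satisfy $r_j\ge m>0$ and
$\|r_j\|_\sigma\le K$, then
\[
\|u_{r_1}-u_{r_2}\|_\rho\le\frac{4\,\|r_1-r_2\|_\sigma}{m\log^2\rho},\qquad
\|f_{r_1}-f_{r_2}\|_\rho\le\frac{5K\,\|r_1-r_2\|_\sigma}{m\log^2\rho}.
\]
\item The exponent $43n$ is optimal up to an absolute factor. If
$\Lambda\ge2^{14}$, there is a trigonometric polynomial
$r\in\cP_\sigma(\Lambda)$ such that $u_r\notin\cA_{\rho'}$ whenever
$\log\rho'>4e^{-n/14}$.
\end{enumerate}
\end{theorem}

Take any $r_0\in\cP_\sigma$ and any $\delta_r<\min r_0$. The ball
$\|r-r_0\|_\sigma\le\delta_r$ lies in $\cP_\sigma(\Lambda)$ with
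$\Lambda=(\|r_0\|_\sigma+\delta_r)/(\min r_0-\delta_r)$. Hence the conclusions of
\cite[Theorem 2.1]{Arioli} hold on this ball, for the weight above, and uniqueness
holds among all continuous functions. The bound on $\delta_r$ cannot be relaxed,
because $r_0-\min r_0$ is not positive.

The weight in Theorem~\ref{thm:B} covers the worst case and is very close to $1$.
For a given domain the same method can do much better, as the next statement shows
for the weights used in \cite{Arioli}.

\begin{proposition}\label{prop:table}
Let $\sigma=2$ and $\rho=65/64$, and let $r_0$ and $\delta_r$ be as in
Table~\ref{tab:radii}. Then $r\mapsto u_r$ and $r\mapsto f_r$ are bounded and
Lipschitz in the norm $\|\cdot\|_\rho$ on the ball
$\|r-r_0\|_\sigma\le\delta_r$.
\end{proposition}

\begin{table}[ht]
\centering\small
\begin{tabular}{llcc}
Domain & $2^{10}(r_0-1)$ & radius in \cite{Arioli} & $\delta_r$\\ \hline
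Shamrock & $300\cos3t$ & $2^{-23}$ & $2^{-5}$\\
Five Star & $180\sin5t$ & $2^{-23}$ & $2^{-9}$\\
Five Star$_*$ & $120\sin5t$ & $2^{-22}$ & $2^{-4}$\\
Six Star & $100\cos6t$ & $2^{-22}$ & $2^{-5}$
\end{tabular}
\medskip
\caption{Radii of stability for $\sigma=2$ and $\rho=65/64$.}\label{tab:radii}
\end{table}

We turn to the elliptic problem. Solutions of \eqref{eq:pde} are weak solutions in
$H^1_0(\Omega_r)$, extended by zero. A solution $v$ is \emph{nondegenerate} if
$-\Delta\phi=3v^2\phi$ has no nonzero solution in $H_0^1(\Omega_r)$. Its energy is
$J(v)=\int(\frac12|\nabla v|^2-\frac14v^4)$. Set
\[
d(\zeta)=1-|\zeta|^2,\qquad
X=\Bigl\{w\in C(\D):\|w\|_X=\sup\frac{|w|}d<\infty\Bigr\},\qquad
T_r(w)=\cK(q_rw^3),
\]
where $\cK$ is the inverse of $-\Delta$ on $\D$ with Dirichlet conditions. We shall
see that the pullbacks $v\circ f_r$ of the solutions are the fixed points of $T_r$
in $X$. Finally, $\cC_\varrho$ is the Zernike algebra of \cite{Arioli,AK}. Its norm
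is the $\ell^1$ norm of the real Zernike coefficients, with weight $\varrho^k$ on
those of degree $k$.

\begin{theorem}[Persistence at every star-shaped domain]\label{thm:C}
Let $r_0\in\cP$, and for $r\in\cP$ write $\delta=\delta(r,r_0)$.
\begin{enumerate}
\item Let $w_0\ne0$ be the pullback of a nondegenerate solution on $\Omega_{r_0}$.
Put
\[
R=\max r_0,\quad W=\|w_0\|_X,\quad B=\|(I-DT_{r_0}(w_0))^{-1}\|_{X\to X},\quad
\delta_{\rm PDE}=\frac1{32B^2R^4W^4}.
\]
If $\delta\le\delta_{\rm PDE}$, then \eqref{eq:disk} has a solution $w_r$ with
\[
\|w_r-w_0\|_X\le5BR^2W^3\,\delta .
\]
It is positive if $w_0$ is positive, and changes sign if $w_0$ does.
\item Let $Z_r$ be the nonempty set of pullbacks of the positive solutions of least
energy on $\Omega_r$. There are $C,\gamma,\delta_0>0$, depending on $r_0$, such that
\[
\sup_{w\in Z_r}\dist_X(w,Z_{r_0})\le C\delta^\gamma\qquad\text{if }\delta\le\delta_0 .
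\]
The same is true for the sign-changing solutions of least energy.
\item If $r_0\in\cP_\sigma$, there is $\varrho>1$ such that, for small
$\|r-r_0\|_\sigma$, the solutions in (1) and (2) belong to $\cC_\varrho$. Both
estimates then hold in the norm of $\cC_\varrho$, with other constants and with
$\|r-r_0\|_\sigma$ in place of $\delta$.
\end{enumerate}
\end{theorem}

Part (1) applies to every solution validated in \cite{Arioli}
(Remark~\ref{rem:nondeg}). By \cite{BCDT} it also applies to the positive solution
on every bounded convex domain. Part (2) has no nondegeneracy hypothesis. It is
stated for sets because $Z_{r_0}$ can be infinite: on the disk, the sign-changing
solutions of least energy are not radial \cite{AP}.

\begin{theorem}[Failure of global persistence]\label{thm:D}
Let $\sigma>1$. There is no continuous map $r\mapsto v_r$ from $\cP_\sigma$ to
$L^4(\R^2)$ such that every $v_r$ is a nonzero solution of \eqref{eq:pde}.
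\end{theorem}

\begin{remark}
We do not recover all the numerical information in \cite{Arioli}. The weight
$65/64$ is obtained here for four of the eleven domains. For the other seven we get
larger radii but a smaller weight. We do not evaluate $B$, $W$ or $\varrho$ for
particular solutions.
\end{remark}

\section{Subordination and the Theodorsen equation}\label{sec:theo}

Standard facts on conformal maps are taken from \cite{Pommerenke}. We write
$g=\log r$ and $\theta(t)=t+u(t)$. A continuous function $u$ solves \eqref{eq:theo}
if and only if there is a function $\Phi$, holomorphic in $\D$ and continuous on
$\overline\D$, with
\begin{equation}\label{eq:Phi}
\Phi(e^{it})=g(\theta(t))+iu(t),\qquad\Phi(0)\in\R .
\end{equation}
By Carath\'eodory's theorem, $\Phi_r(\zeta)=\log(f_r(\zeta)/\zeta)$ is such a
function, with $u=u_r$.

\subsection{The quotient of two Riemann maps}

On the strip $\Sigma=\{|\Re\omega|<\pi/2\}$ consider the Schwarz--Christoffel map
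\[
\Psi_\alpha(\omega)=c_\alpha\int_0^\omega\cos^\alpha z\,dz .
\]
It is odd, real on the real axis, and injective because $\Re\Psi_\alpha'>0$.
Moreover,
\begin{equation}\label{eq:Psi}
\Psi_\alpha\Bigl(\frac\pi2+iy\Bigr)
=1+ie^{-i\pi\alpha/2}c_\alpha\int_0^y\sinh^\alpha x\,dx,\qquad y\ge0 .
\end{equation}
For $\alpha<1$ its image is $E_\alpha=\{x+iy:|x|<1+L|y|\}$, where
$L=\tan(\pi\alpha/2)$. The image $E_1$ of $\Psi_1=\sin$ is the plane without the
real half-lines $|x|\ge1$.

\begin{lemma}\label{lem:sub}
For $j=1,2$, let $u_j$ be any continuous solution of \eqref{eq:theo} for
$r_j\in\cP$, and let $\Phi_j$ be as in \eqref{eq:Phi}. Let
$\delta>\delta(r_1,r_2)$. Suppose that $\alpha=1$, or that $\alpha<1$ and $g_2$ is
$L$-Lipschitz. Then
\[
H:=\Phi_1-\Phi_2=\delta\,\Psi_\alpha\circ\omega,
\]
where $\omega:\overline\D\to\Sigma$ is continuous, holomorphic in $\D$, and real at
$0$.
\end{lemma}

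\begin{proof}
On the unit circle,
\[
\Im H=\theta_1-\theta_2,\qquad
\Re H=(g_1-g_2)(\theta_1)+g_2(\theta_1)-g_2(\theta_2).
\]
So $|\Re H|<\delta$ wherever $\Im H=0$, and $|\Re H|<\delta+L|\Im H|$ if $g_2$ is
$L$-Lipschitz. In both cases the curve $H(\partial\D)/\delta$ lies in $E_\alpha$.
Both components of the complement of $E_\alpha$ are unbounded, so the curve has
winding number zero about each of their points. By the argument principle,
$H(\overline\D)/\delta\subset E_\alpha$. Put $\omega=\Psi_\alpha^{-1}(H/\delta)$.
\end{proof}

\begin{corollary}\label{cor:point}
Let $r_1,r_2\in\cP$ be bounded by $R$, and let $\delta=\delta(r_1,r_2)$. Then, in
$\D$,
\begin{equation}\label{eq:point}
|\Phi_{r_1}-\Phi_{r_2}|\le\delta\,\frac{1+|\zeta|^2}{1-|\zeta|^2},\qquad
q_{r_j}\le\frac{R^2}{d^2},\qquad
|q_{r_1}-q_{r_2}|\le\frac{8R^2\delta}{d^3}.
\end{equation}
\end{corollary}

\begin{proof}
It suffices to treat $\delta>\delta(r_1,r_2)$, so that $H=\delta\sin\omega$. The
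Schwarz--Pick lemma gives $|\omega'|\le2/d$, and hence
$|\Im\omega|\le\log\frac{1+|\zeta|}{1-|\zeta|}$. Both $|\sin\omega|$ and
$|\cos\omega|$ are at most $\cosh\Im\omega\le(1+|\zeta|^2)/d$. This proves the
first bound and shows that $|H'|\le4\delta/d^2$.

For $0\le s\le1$, the function $\varphi_s=f_{r_2}e^{sH}$ has modulus
$|f_{r_1}|^s|f_{r_2}|^{1-s}=R\tau$, with $\tau\le1$. Thus
$|\varphi_s'|\le R(1-\tau^2)/d$, which contains the second bound. Also
\[
|\partial_s\varphi_s'|=|\varphi_s'H+\varphi_sH'|
\le\frac{2R\delta}{d^2}(1-\tau^2+2\tau)\le\frac{4R\delta}{d^2}.
\]
Integrating $\partial_s|\varphi_s'|^2$ over $[0,1]$ gives the third bound.
\end{proof}

\subsection{The best constants}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
\emph{Upper bounds.} For $\omega=\xi+iy\in\Sigma$ we have
$|\Im\sin\omega|=\cos\xi\,|\sinh y|\le\Re\cos\omega$. By Lemma~\ref{lem:sub} and
the mean value property,
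\[
\|u_1-u_2\|_{L^1}\le\delta\cos\omega(0)\le\delta .
\]
Let $\delta\downarrow\delta(r_1,r_2)$. For $r_1=r_2$ this also shows that $u_r$ is
the only continuous solution of \eqref{eq:theo}.

Now let $p\alpha<1$. The function $|\Im\Psi_\alpha|^p$ is subharmonic in $\Sigma$,
continuous on $\overline\Sigma$, and $O(e^{p\alpha|y|})$. By the
Phragm\'en--Lindel\"of principle it is majorized by its Poisson integral $U$. Hence
$\|u_1-u_2\|_{L^p}^p\le\delta^pU(\omega(0))$. Under the harmonic measure of
$\Sigma$ at a real point $\xi$, the ordinate $y$ has density
\[
\frac{\cos\xi\,\cosh y}{\pi(\sinh^2y+\cos^2\xi)} .
\]
So the distribution of $\sinh y/\cos\xi$ does not depend on $\xi$. By
\eqref{eq:Psi}, the boundary values of $U$ are an increasing function of $|y|$.
Therefore $U(\xi)\le U(0)=C(p,\alpha)^p$.

\emph{Lower bounds.} Fix $\alpha,\lambda\in(0,1)$. Put
$H(\zeta)=\Psi_\alpha(2\arctan\lambda\zeta)$ and $H(e^{it})=x(t)+iy(t)$. Then $x$
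is even, $y$ is odd, and $|x|<1+L|y|$. For $\eta>0$ set
\[
\tilde y=\sqrt{y^2+\eta^2},\qquad\psi=\frac{Lxy}{\tilde y\,(1+L\tilde y)} .
\]
The function $\psi$ is smooth and odd, and $|\psi|\le L$. As $\eta\to0$, the
function $x-\psi y$ tends uniformly to $x/(1+L|y|)$. Fix $\eta$ so that
$|x-\psi y|\le1$.

Since $\arctan\psi$ has mean zero, there is a zero-free holomorphic function $P$,
smooth on $\overline\D$, with $P(0)=1$ and $\arg P(e^{it})=-\arctan\psi(t)$. Define
\[
\Phi_\eps(\zeta)=\int_0^\zeta\frac{P(z)-1}z\,dz+\eps H(\zeta),\qquad
\theta_\eps(t)=t+\Im\Phi_\eps(e^{it}).
\]
We have $\theta_0'=\Re P>0$. For small $\eps\ge0$, the formula
$g_\eps(\theta_\eps(t))=\Re\Phi_\eps(e^{it})$ therefore defines a smooth periodic
function $g_\eps$. By \eqref{eq:Phi}, $\theta_\eps(t)-t$ solves \eqref{eq:theo} for
$r=e^{g_\eps}$. Moreover $g_0'(\theta_0)=-\Im P/\Re P=\psi$, so $g_0$ is
$L$-Lipschitz, and
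\[
\theta_\eps-\theta_0=\eps y,\qquad
(g_\eps-g_0)(\theta_\eps)=\eps(x-\psi y)+O(\eps^2).
\]
Thus every valid constant in (2) is at least $\|y\|_{L^p}$. Since $2\arctan$ maps
$\D$ conformally onto $\Sigma$, Fatou's lemma gives
$\liminf_{\lambda\to1}\|y\|_{L^p}\ge C(p,\alpha)$. This includes the case
$p\alpha\ge1$, in which the integral diverges. Finally,
\[
C(1,\alpha)=\frac4\pi\,c_\alpha\cos\frac{\pi\alpha}2
\int_0^\infty\sinh^\alpha x\,\arctan(e^{-x})\,dx .
\]
As $\alpha\to1$ the integral is asymptotic to $1/(2(1-\alpha))$, so
$C(1,\alpha)\to1$. Hence the constant in (1) is optimal.
\end{proof}

\section{Stability in weighted Wiener algebras}\label{sec:wiener}

Let $S_b=\{|\Im z|<b\}$ and $S_b^+=\{0<\Im z<b\}$. In logarithmic coordinates,
$f_r$ becomes the conformal map
\[
F_r(t)=t-i\Phi_r(e^{it})
\]
of the upper half-plane onto $D_r=\{x+iy:y>-g(x)\}$. On the real axis,
\begin{equation}\label{eq:Gamma}
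F_r=\Gamma_r\circ\theta,\qquad\Gamma_r(z)=z-ig(z).
\end{equation}
The positive harmonic function $G_r=\Im F_r^{-1}$ is the Green function of
$\Omega_r$ with pole at $0$, in these coordinates. If $\min r=1$, then
$\D\subset\Omega_r$, and so
\begin{equation}\label{eq:Gy}
G_r(x+iy)\ge y\qquad\text{for }y>0 .
\end{equation}
We omit the index $r$ when it is fixed.

\subsection{Analytic continuation}

Given $s,\mu,b>0$, we call $r\in\cP$ \emph{$(s,\mu,b)$-admissible} if $g$ extends
holomorphically to a neighborhood of $\overline{S_s}$ and
\[
\Re\Gamma'=1+\Im g'\ge\mu\ \text{ on }\overline{S_s^+},\qquad
G\ge b\ \text{ on }D\cap\Gamma(\R+is).
\]
Necessarily $\mu\le1$. Integrating $\Gamma'$ along segments, we get from the first
condition
\begin{gather}
|\Gamma(z_1)-\Gamma(z_2)|\ge\mu|z_1-z_2|\qquad\text{on }\overline{S_s^+},
\label{eq:inj}\\
\dist\bigl(\Gamma(\R+is),\partial D\bigr)\ge\int_0^s\min_x\Re\Gamma'(x+iy)\,dy .
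\label{eq:dist}
\end{gather}

\begin{proposition}\label{prop:cont}
If $r$ is $(s,\mu,b)$-admissible, then $\theta$ extends to a holomorphic map
$S_b\to S_s$, and $\Phi_r$ extends holomorphically to $|\zeta|<e^b$. If $r_1$ and
$r_2$ are both $(s,\mu,b)$-admissible, then
\[
\sup_{S_b}|u_{r_1}-u_{r_2}|\le M,\qquad
\sup_{|\zeta|<e^b}|\Phi_{r_1}-\Phi_{r_2}|\le3M,\qquad
M:=\frac{1+\coth b}\mu\,\sup_{S_s}|g_1-g_2| .
\]
\end{proposition}

\begin{proof}
By \eqref{eq:inj}, $V=\Gamma(S_s^+)$ is a domain disjoint from
$\Gamma(\R)=\partial D$, and $\partial V\subset\partial D\cup\Gamma(\R+is)$. The
vector $i\Gamma'(x)=g'(x)+i$ is an inner normal of $D$. Hence $V\subset D$, and $V$
coincides with $D$ near each point of $\partial D$. The connected set
$F(S_b^+)=\{0<G<b\}$ meets $V$ and avoids $\partial V$, so it is contained in $V$.
Thus $\Gamma^{-1}\circ F$ maps $S_b^+$ into $S_s^+$ and has the real boundary values
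$\theta$. Schwarz reflection extends it to $S_b$. Then \eqref{eq:Gamma} extends $F$
and $\Phi_r$.

Let $\delta_s=\sup_{S_s}|g_1-g_2|$ and $\Im t=b'\in(0,b)$. The first bound in
\eqref{eq:point} reads $|F_1(t)-F_2(t)|\le\delta_s\coth b'$. Consequently, at $t$,
\[
\mu|\theta_1-\theta_2|\le|\Gamma_1(\theta_1)-\Gamma_1(\theta_2)|
\le|F_1-F_2|+|(g_1-g_2)(\theta_2)|\le(1+\coth b')\,\delta_s .
\]
The bound on $|\theta_1-\theta_2|$ extends to $\Im t=-b'$ by reflection, and to
$S_{b'}$ by periodicity and the maximum principle. Next,
$F(t)=2\theta(t)-\overline{F(\bar t)}$ in $S_b$, since this holds on $\R$. It
follows that $|F_1-F_2|\le3\mu^{-1}(1+\coth b')\delta_s$ on $\Im t=-b'$. Apply the
maximum principle to $\Phi_{r_1}-\Phi_{r_2}$ and let $b'\uparrow b$.
\end{proof}

\subsection{A lower bound for the Green function}

In this subsection $r\in\cP_\sigma(\Lambda)$, $\min r=1$, $\ell=\log\sigma\le1$ and
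$n=\Lambda^{1/4}/\ell\ge1$. Termwise differentiation gives
\begin{equation}\label{eq:der}
|r^{(j)}(z)|\le\Lambda\Bigl(\frac j{e(\ell-|\Im z|)}\Bigr)^j,
\qquad z\in S_\ell,\ j\ge1 .
\end{equation}
The exponent $1/4$ comes from the next lemma. Its first step is a standard
inequality for nonnegative functions; compare \cite{FP}.

\begin{lemma}\label{lem:side}
Let $h=r(x_0)$ and $a=h^{1/4}/n$, so that $1/n\le a\le1$. If $r'(x_0)\ge0$, then
\[
g(x_0+\xi)\ge g(x_0)-2\xi^2/a^2\qquad\text{for }0\le\xi\le2a/3 .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:der}, $|r^{(4)}|\le6n^4$ on $\R$. Hence
\[
0<r(x+\tau)+r(x-\tau)\le2r(x)+r''(x)\tau^2+\tfrac12n^4\tau^4 .
\]
The choice $\tau^2=2\sqrt{r(x)}/n^2$ gives $r''\ge-2n^2\sqrt r$.

Let $h_1\ge h$ be the maximum of $r$ on $[x_0,x_0+\xi]$. If it is attained at
$x_0+\xi$, there is nothing to prove. Otherwise it is attained at a critical point,
because $r'(x_0)\ge0$. Taylor's formula at that point gives
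\[
r(x_0+\xi)\ge h_1\bigl(1-n^2\xi^2/\sqrt{h_1}\bigr)\ge h\,(1-\xi^2/a^2).
\]
Finally, $\log(1-x)\ge-2x$ for $0\le x\le1/2$.
\end{proof}

\begin{lemma}\label{lem:green}
If $p\in D$ and $\dist(p,\partial D)\ge\eta$, where $0<\eta\le1/2$, then
$G(p)\ge\eta^3e^{-23n}$.
\end{lemma}

\begin{proof}
Let $p=x_0+iy_0$. After a reflection we may assume $r'(x_0)\ge0$. Take $h$ and $a$
from Lemma~\ref{lem:side}, and note that $y_0>-\log h$. Consider the path
\[
p(\xi)=p+\xi+i(\xi+8\xi^2/a^2),\qquad0\le\xi\le a/3 .
\]
By Lemma~\ref{lem:side}, $D$ contains the open axis-parallel square with center
$p(\xi)$ and side $2\xi$. Since $D$ is also invariant under upward translations,
\[
\dist(p(\xi),\partial D)\ge\max\{\xi,\eta-\xi\}.
\]
Harnack's inequality gives $|\nabla\log G|\le2/\dist(\cdot,\partial D)$. So the
variation of $\log G$ along the path is at most
\[
\int_0^{a/3}\frac{3+32\xi/a^2}{\max\{\xi,\eta-\xi\}}\,d\xi
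\le3\log\frac4{3\eta}+\frac{32}3\,n .
\]
From $p(a/3)$ we move vertically upwards until $y\ge1$, where $G\ge1$ by
\eqref{eq:Gy}. This segment has length at most $1+\log h$ and stays at distance at
least $a/3$ from $\partial D$. It contributes at most
\[
6n(1+\log h)h^{-1/4}\le24e^{-3/4}n .
\]
The claim follows, since $3\log\frac43+\frac{32}3+24e^{-3/4}<23$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}, (1) and (2)]
Admissibility is unchanged when $r$ is multiplied by a constant, so assume first
that $\min r=1$. Let $s=1/(4n^8)\le\ell/4$. On $\overline{S_s}$, estimate
\eqref{eq:der} gives $|r'|\le n^4/2$ and $|r''|\le n^4$. It follows in turn that
\[
\Re r\ge\tfrac78,\qquad|g''|\le\tfrac87n^4+\tfrac{16}{49}n^8\le2n^8,\qquad
|\Im g'|\le\tfrac12 .
\]
By \eqref{eq:dist} and Lemma~\ref{lem:green} with $\eta=s/2$, we have
$G\ge2^{-9}n^{-24}e^{-23n}\ge e^{-42n}$ on $D\cap\Gamma(\R+is)$. Thus every
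$r\in\cP_\sigma(\Lambda)$ is $(s,\frac12,b)$-admissible with $b=2\log\rho$.

By Proposition~\ref{prop:cont}, $u_r$ is holomorphic in $S_b$, so
$u_r\in\cA_\rho$. The identity $f_r(e^{it})=r(\theta(t))e^{i\theta(t)}$ gives
$|f_r|\le e^{1/4}\|r\|_\sigma$ for $|\zeta|<\rho^2$. In part (2) we have
$\sup_{S_s}|g_1-g_2|\le\frac8{7m}\|r_1-r_2\|_\sigma$, and therefore
\[
M\le\frac{1.2\,\|r_1-r_2\|_\sigma}{m\log\rho},\qquad
\sup_{|\zeta|<\rho^2}|f_{r_1}-f_{r_2}|\le3e^{1/4}KM .
\]
Now use Cauchy's estimates and $\sum_{k\ge1}\rho^{-k}\le1/\log\rho$. For a real
periodic $u$ with mean zero, and for a power series $f$ with $f(0)=0$, they give
\[
\|u\|_\rho\le\frac{2\sqrt2}{\log\rho}\,\sup_{S_b}|u|,\qquad
\|f\|_\rho\le\frac1{\log\rho}\,\sup_{|\zeta|<\rho^2}|f| .
\]
The stated bounds follow.
\end{proof}

\subsection{Optimality of the weight}

\begin{proof}[Proof of Theorem~\ref{thm:B}, (3)]
Let $\eps=e\Lambda^{-1/4}\le1/4$, $k=\lfloor1/\log\sigma\rfloor$, and
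\[
r(t)=1+(\eps^{-2}\sin^2kt-1)^2 .
\]
Then $\min r=1$ and $\|r\|_\sigma\le1+(e^2\eps^{-2}-1)^2\le\Lambda$. Also
$k/\eps\ge n/(2e)$.

We first bound $G$ from above. Koebe's theorems give
$|f_r(\zeta)|\le4|\zeta|/(1-|\zeta|)^2$, so $G\le\log(3+2\sqrt2)<2$ on $D\cap\R$.
Let $x_1=k^{-1}\arcsin\eps\le\pi\eps/(3k)$, so that $g(\pm x_1)=0$. The maximum
principle in $\{|x|<x_1,\ -g(x)<y<0\}$ shows that, in this region,
\begin{equation}\label{eq:upper}
G(x+iy)\le4e^{ky/\eps}\cos(kx/\eps).
\end{equation}

Next consider the entire function $\gamma(z)=r(z)e^{iz}$. On the imaginary axis,
$r(iy)=1+(\eps^{-2}\sinh^2ky+1)^2\ge2$. The derivative of $\log\gamma(iy)$ equals
$-1$ at $y=0$, and is at least $8k/(5\eps)-1>0$ where $\sinh ky=\eps$. Hence
$\gamma'(iy_c)=0$ for some $y_c\in(0,\eps)$.

Suppose that $u_r\in\cA_{\rho'}$. Since $r$ is even, $\theta$ is odd, so
$\theta(i\tau)=iY(\tau)$ with $Y$ real for $0\le\tau<\log\rho'$. By analytic
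continuation, $f_r(e^{-\tau})=\gamma(iY(\tau))$. As $f_r'$ has no zeros in $\D$ and
$Y(0)=0$, we must have $Y(\tau)<y_c$. Thus $f_r(e^{-\tau})\ge2e^{-1/4}>3/2$, which
means that $F(i\tau)=iy$ with $e^y<2/3$. By \eqref{eq:upper},
\[
\tau=G(F(i\tau))\le4(2/3)^{k/\eps}\le4e^{-n/14}
\qquad\text{for all }0<\tau<\log\rho' .\qedhere
\]
\end{proof}

\section{Verification at four reference domains}\label{sec:ref}

For domains of moderate curvature, a barrier gives better numbers than
Lemma~\ref{lem:green}.

\begin{lemma}\label{lem:barrier}
Let $r\in\cP$ be smooth, with $\max r\le Q\min r$ and $g''+N(1+g'^2)\ge0$ for some
$N>0$. If $p\in D$ and $\dist(p,\partial D)\ge\eta$, where $N\eta\le1$, then
\begin{equation}\label{eq:b}
G(p)\ge\frac{e^{N\eta}-1}{N(eQ^N-1)} .
\end{equation}
\end{lemma}

\begin{proof}
Normalize $\min r=1$. The function $(e^{N(y+g(x))}-1)/(N(eQ^N-1))$ is periodic and
subharmonic. It vanishes on $\partial D$ and is at most $1/N$ on the line $y=1/N$.
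By \eqref{eq:Gy} and the maximum principle, it is a minorant of $G$ below that
line. Since $y+g(x)\ge\eta$ at $p$, this proves \eqref{eq:b} if $\Im p\le1/N$. If
$\Im p>1/N$, use \eqref{eq:Gy} directly.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:table}]
Write $r=r_0+h$ and $\delta=\delta_r$. We have $j\cosh(j/3)\le2^j$, and
$|N-j^2|\le2^jN$ for $N\ge2$. Hence $|h|,|h'|\le\delta$ on $\overline{S_{1/3}}$,
and $|h''+Nh|\le N\delta$ on $\R$. These bounds are invariant under translation, so
we may assume $r_0=1+a\cos kt$.

If $2\le N\le k^2$ and $N\ge k^2a/(1+a-\delta)$, then $r''+Nr\ge0$. Therefore
\[
g''+N(1+g'^2)=r''/r+N+(N-1)g'^2\ge0,
\]
and Lemma~\ref{lem:barrier} applies with $Q=(1+a+\delta)/(1-a-\delta)$.

Let $s=1/k$, $A_y=a\cosh ky$ and $A=a\cosh1<1/2$. For $0\le y\le s$,
\[
-\Im g_0'(x+iy)=\frac{ak\sinh ky\,(\cos kx+A_y)}{|r_0(x+iy)|^2}
\le\frac{ak\sinh ky}{1+A_y}.
\]
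Indeed, $|r_0|\ge1+A_y\cos kx$, and $(c+A_y)/(1+A_yc)^2$ is increasing in
$c\in[-1,1]$. Furthermore, on $\overline{S_s}$,
\[
|g'-g_0'|=\frac{|h'-hg_0'|}{|r|}
\le\eps:=\frac\delta{1-A-\delta}\Bigl(1+\frac{kA}{1-A}\Bigr).
\]
In view of \eqref{eq:dist}, $r$ is $(s,\mu,b)$-admissible provided that
\[
0<\mu\le1-\eps-\frac{ak\sinh1}{1+A},\qquad
0<\eta\le\frac{1-\eps}k-\log\frac{1+A}{1+a},\qquad N\eta\le1,
\]
and $b$ does not exceed the right-hand side of \eqref{eq:b}. Substitution shows
that the following values are allowed.
\[
\begin{array}{lccccc}
 & N & \mu & \eta & Q^N\le & b\\ \hline
\text{Shamrock} & 2.1 & 0.07 & 0.147 & 4.11 & 0.0169\\
\text{Five Star} & 3.75 & 0.17 & 0.120 & 3.85 & 0.0159\\
\text{Five Star}_* & 2.8 & 0.24 & 0.109 & 2.77 & 0.0195\\
\text{Six Star} & 3.3 & 0.32 & 0.106 & 2.36 & 0.0234
\end{array}
\]
In each case $b>1/64>\log(65/64)$. Proposition~\ref{prop:cont} and Cauchy's
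estimates complete the proof.
\end{proof}

\section{The semilinear elliptic equation}\label{sec:pde}

\subsection{The equation in the space \texorpdfstring{$X$}{X}}

The cubic nonlinearity exactly compensates the singularity $d^{-3}$ in
\eqref{eq:point}. Indeed, $\cK1=d/4$, so $\cK:L^\infty\to X$ has norm $1/4$. If
$r,r_1,r_2\le R$, the trilinear maps defining $T_r$ and $T_{r_1}-T_{r_2}$ on $X$
therefore satisfy
\begin{equation}\label{eq:T}
\|T_r\|\le R^2/4,\qquad\|T_{r_1}-T_{r_2}\|\le2R^2\,\delta(r_1,r_2).
\end{equation}
Since $\cK$ maps $L^\infty$ into $C^{1,1/2}(\overline\D)$, both $T_r$ and $DT_r(w)$
are compact. Composition with $f_r$ identifies $H_0^1(\Omega_r)$ with $H_0^1(\D)$,
so the fixed points of $T_r$ give solutions of \eqref{eq:pde}. The converse holds
with a uniform bound.

\begin{lemma}\label{lem:X}
Let $0<m\le r\le R$, and let $v$ solve \eqref{eq:pde} with $J(v)\le E$. Then
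$w=v\circ f_r$ is a fixed point of $T_r$ in $X$, and $\|w\|_X\le C(m,R,E)$.
\end{lemma}

\begin{proof}
We have $\int|\nabla v|^2=4J(v)$. The Sobolev inequality and comparison with the
disk of radius $R$ give $|v|\le A=A(R,E)$.

We claim that $d\,|f_r'|\to0$ as $|\zeta|\to1$, uniformly in $r$. Suppose that
$d(\zeta)|f_r'(\zeta)|\ge4\eta$. By Koebe's theorem, $\Omega_r$ contains the disk
of radius $\eta$ about $z=f_r(\zeta)$. Since $\Omega_r$ is star-shaped,
\[
\dist(tz,\partial\Omega_r)\ge\max\{t\eta,m-tR\}\ge\frac{m\eta}{R+\eta},
\qquad0\le t\le1 .
\]
So the hyperbolic distance from $0$ to $\zeta$ is bounded in terms of $m,R,\eta$,
which proves the claim. Hence there is $t_0=t_0(m,R,E)<1$ such that
$|\Delta w|\le\frac89d^{-2}|w|$ for $|\zeta|\ge t_0$.

For $0<\beta<1$,
\[
-\Delta d^\beta=4\beta(1-\beta|\zeta|^2)d^{\beta-2}\ge4\beta(1-\beta)d^{\beta-2}.
\]
The case $\beta=1/2$ yields Hardy's inequality
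$\int d^{-2}\phi^2\le\int|\nabla\phi|^2$ on $H_0^1(\D)$. Take $\beta=2/3$ and
$C_0=A(1-t_0^2)^{-2/3}$. The function $\phi=(w-C_0d^{2/3})^+$ belongs to
$H_0^1(\D)$ and vanishes for $|\zeta|\le t_0$. Testing with it gives
$\int|\nabla\phi|^2\le\frac89\int d^{-2}\phi^2$, so $\phi=0$. The same argument
applies to $-w$. Thus $|w|\le C_0d^{2/3}$ and $|q_rw^3|\le R^2C_0^3$, and the lemma
follows.
\end{proof}

A nonzero fixed point is positive, negative or sign-changing; we call this its
\emph{type}. By Hopf's lemma, a positive fixed point satisfies $w\ge cd$ with
$c>0$. The type is therefore locally constant, in the norm of $X$, on the set of
all nonzero fixed points of all the maps $T_r$.

\subsection{Persistence under perturbations of the domain}

\begin{proof}[Proof of Theorem~\ref{thm:C}, (1)]
By nondegeneracy and compactness, $\mathcal L=I-DT_{r_0}(w_0)$ is invertible and
$B\ge1$. Put $\kappa=R^2/4$. Since $w_0=T_{r_0}(w_0)$, we have $\kappa W^2\ge1$,
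and so $\delta_{\rm PDE}\le2^{-9}$. By \eqref{eq:T},
\[
\eps:=\|T_r-T_{r_0}\|\le2R^2e^{2\delta}\delta\le\frac{32}{15}R^2\delta
\le\frac1{60B^2\kappa W^4}.
\]
Consider $\mathcal N_r(w)=w-\mathcal L^{-1}(w-T_r(w))$ on the closed ball about
$w_0$ of radius $s=1/(30B\kappa W)\le W$. On this ball,
\[
\|D\mathcal N_r(w)\|\le B\|DT_r(w)-DT_{r_0}(w_0)\|
\le B(12\eps W^2+9\kappa sW)\le\tfrac15+\tfrac3{10}=\tfrac12 .
\]
Also $\|\mathcal N_r(w_0)-w_0\|_X\le B\eps W^3\le s/2$. Hence $\mathcal N_r$ has a
unique fixed point $w_r$ in the ball, and
$\|w_r-w_0\|_X\le2B\eps W^3\le5BR^2W^3\delta$. The fixed point is nonzero and
depends continuously on $r$. Its type is therefore constant along the path
$r_0^{1-t}r^t$, $0\le t\le1$.
\end{proof}

\begin{remark}\label{rem:nondeg}
The solutions $w$ validated in \cite{Arioli} are nondegenerate. The contraction
estimate verified there shows that $I-DT_r(w)$ is invertible on $\cC_\varrho$. So
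for every polynomial $P$, the equation $-\Delta\chi-3q_rw^2\chi=P$ has a solution
in $H^1_0(\D)$. An element of the kernel is then orthogonal to all polynomials.
\end{remark}

For part (2) we use the following known results. The least energy of a positive
solution is attained and equals the minimum of $J$ on $\{v\ne0:J'(v)v=0\}$
\cite{Willem}. The least energy of a sign-changing solution is attained and equals
the minimum of $J$ on $\{v:v^\pm\ne0,\ J'(v)v^\pm=0\}$ \cite{BWW,CCN}. These facts
depend on the domain only through the compactness of $H_0^1\subset L^4$. Next, let
$\varphi$ be a real analytic map between finite-dimensional spaces with
$\varphi(0)=0$. Then $\dist(\xi,\varphi^{-1}(0))\le C|\varphi(\xi)|^\gamma$ near
$0$, for some $\gamma\in(0,1]$. Finally, a point in the closure of a semianalytic
set is the endpoint of an analytic arc in that set. For the last two facts see
\cite{Loj}.

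\begin{proof}[Proof of Theorem~\ref{thm:C}, (2)]
Let $c_r>0$ be the least energy for the type under consideration. By its
variational characterization, it does not increase when the domain is enlarged, and
it is multiplied by $\lambda^{-2}$ under a dilation by $\lambda$. Since
$e^{-\delta}\Omega_{r_0}\subset\Omega_r\subset e^\delta\Omega_{r_0}$, we get
$|\log(c_r/c_{r_0})|\le2\delta$. Put $\mathcal E=I-T_{r_0}$. By Lemma~\ref{lem:X}
and \eqref{eq:T},
\begin{equation}\label{eq:res}
\|w\|_X\le C,\qquad\|\mathcal E(w)\|_X\le C\delta
\qquad\text{for }w\in Z_r,\ \delta\le1 .
\end{equation}
Let $r_j\to r_0$ and $w_j\in Z_{r_j}$. By \eqref{eq:res} and compactness, a
subsequence converges in $X$ to a zero $w$ of $\mathcal E$. By \eqref{eq:point},
its energy $\frac14\int q_{r_0}w^4$ equals $c_{r_0}$. Its type is that of the
$w_j$, so $w\in Z_{r_0}$. Thus $Z_{r_0}$ is compact, and each of its neighborhoods
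contains $Z_r$ for small $\delta$. It now suffices to prove
\begin{equation}\label{eq:loj}
\dist_X(w,Z_{r_0})\le C\|\mathcal E(w)\|_X^\gamma
\end{equation}
for $w$ near a given $w_0\in Z_{r_0}$.

The operator $D\mathcal E(w_0)$ is Fredholm. Let $\pi_0$ and $\pi_1$ be bounded
projections onto its kernel and its range. Then
$(\xi,\eta)=(\pi_0(w-w_0),\pi_1\mathcal E(w))$ is an analytic chart near $w_0$. In
this chart put $\varphi(\xi)=(I-\pi_1)\mathcal E(\xi,0)$. This is an analytic map
between finite-dimensional spaces. The zeros of $\mathcal E$ are the points
$(\xi,0)$ with $\varphi(\xi)=0$, and
$\|\eta\|+|\varphi(\xi)|\le C\|\mathcal E(w)\|_X$. The {\L}ojasiewicz inequality
gives \eqref{eq:loj} with $\mathcal E^{-1}(0)$ in place of $Z_{r_0}$.

It remains to see that the zeros of $\mathcal E$ near $w_0$ belong to $Z_{r_0}$.
They have the right type. If zeros of energy different from $c_{r_0}$ accumulated
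at $w_0$, an analytic arc of such zeros would end at $w_0$. Along an arc of
solutions, the equation and its derivative give
\[
\int q_{r_0}w^3\dot w=\int\nabla w\cdot\nabla\dot w=3\int q_{r_0}w^3\dot w .
\]
So the energy is constant along the arc, a contradiction.
\end{proof}

Part (3) follows from parts (1) and (2) and Lemma~\ref{lem:Z} in the appendix,
because $\delta(r,r_0)\le C\|r-r_0\|_\sigma$ near $r_0$.

\subsection{The obstruction to global persistence}

We continue one solution along two different paths to the same symmetric domain
with two lobes. The use of such domains to produce several solutions goes back to
Dancer \cite{Dancer}. To start we need a nondegenerate solution, which the method
of Saut and Temam \cite{ST} provides.

\begin{lemma}\label{lem:generic}
For a dense set of $r\in\cP_\sigma$, all nonzero solutions of \eqref{eq:pde} are
nondegenerate.
\end{lemma}

\begin{proof}
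Pull $J$ back to $\D$ by the bi-Lipschitz map $z\mapsto r(\arg z)z$. This gives a
smooth functional $\widetilde J(r,w)$ on
$\cP_\sigma\times(H_0^1(\D)\setminus\{0\})$. The spaces are separable, and
$\nabla_w\widetilde J$ is Fredholm of index zero in $w$. By the transversality
theorem \cite{Henry,ST}, if $0$ is a regular value of $\nabla_w\widetilde J$, then
it is a regular value of $\nabla_w\widetilde J(r,\cdot)$ for a dense set of $r$.

Suppose that $0$ is not a regular value. Then there are $r$, a solution $v\ne0$,
and a solution $\phi\ne0$ of the linearized equation whose pullback is orthogonal
to the range of $\partial_r\nabla_w\widetilde J$. By Hadamard's variation formula,
this means that
\[
\int_0^{2\pi}(\partial_\nu v\,\partial_\nu\phi)(r(\theta)e^{i\theta})\,
r(\theta)h(\theta)\,d\theta=0\qquad\text{for all }h\in\cA_\sigma .
\]
So one of $v$ and $\phi$ has zero Cauchy data on a boundary arc. By unique
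continuation it vanishes identically, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Suppose that such a map $r\mapsto v_r$ exists. By Lemma~\ref{lem:generic} we can
choose $r_0$ near $1$ such that $\Omega=\Omega_{r_0}$ is strictly convex and
$v_{r_0}$ is nondegenerate.

\emph{Step 1: boundary functions with zeros.} For a continuous periodic $R\ge0$,
let $U_R=\{z\ne0:|z|<R(\arg z)\}$. Let $K_R:L^{4/3}(\R^2)\to L^4(\R^2)$ be the
solution operator of the Dirichlet problem for $-\Delta$ on $U_R$. A point has zero
capacity, so for $R\in\cP$ the equation $V=K_R(V^3)$ is \eqref{eq:pde}.

We use \v Sver\'ak's theorem \cite{Sverak}. Consider open subsets of a fixed disk
whose complements in the closed disk have a bounded number of components and
converge in the Hausdorff metric. Then, for each right-hand side in $H^{-1}$, the
solutions of the Dirichlet problems converge in $H^1_0$. The complement of $U_R$
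has at most two components, and it depends continuously on $R$ in the uniform norm.
Since $L^{4/3}\subset H^{-1}$ is compact on a disk, $R\mapsto K_R$ is continuous in
operator norm.

\emph{Step 2: continuation.} Let $(R_t,V_t)$, $0\le t\le T$, be a continuous path
in $C^0\times L^4$ starting at $(r_0,v_{r_0})$. Assume that $R_t\ge0$ and that
$V_t\ne0$ is a nondegenerate solution on $U_{R_t}$. Let $\mathcal F_j$ denote the
$j$th Fej\'er mean, so that $\mathcal F_jR_t\in\cP_\sigma$. We claim that
\begin{equation}\label{eq:track}
v_{\mathcal F_jR_T}\longrightarrow V_T\quad\text{in }L^4
\qquad\text{as }j\to\infty .
\end{equation}
The linearisations at the $V_t$ have uniformly bounded inverses on $L^4$. Hence,
for every small $\eps>0$, the norm of $V-K_{R_t}(V^3)$ is bounded away from zero on
the spheres $\|V-V_t\|_{L^4}=\eps$. By Step 1 there is $\eta>0$ such that the sphere
about $V_t$ contains no solution of $V=K_R(V^3)$ when
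$\|R-R_t\|_\infty\le\eta$. For large $j$ we have
$\|\mathcal F_jR_t-R_t\|_\infty\le\eta$ for all $t$. Let $r$ run along the segment
from $r_0$ to $\mathcal F_jr_0$, and then along the path $\mathcal F_jR_t$. This is
a continuous path in $\cP_\sigma$. The solution $v_r$ starts at $V_0$ and cannot
cross the moving sphere, which proves \eqref{eq:track}.

\emph{Step 3: two paths.} Fix $a\in\partial\Omega$. For $0\le t\le1$, let $R_t$ be
the radial function of $\Omega-ta$, and let $V_t=v_{r_0}(\cdot+ta)$. This path is
continuous by strict convexity. The set $U=\Omega-a$ lies in an open half-plane
whose boundary passes through $0$. For $1\le t\le2$ put
\[
R_t=R_1+(t-1)R_1(\cdot+\pi),\qquad V_t=V_1 .
\]
For $t>1$, the set $U_{R_t}$ is the disjoint union of $U$ and $-(t-1)U$. The
solution $V_t$ vanishes on the second component, so it is still nondegenerate. This
first path ends at $(R_2,V_1)$.

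For the second path, rotate $(r_0,v_{r_0})$ continuously through the angle $\pi$,
and then follow the first path rotated by $\pi$. Since $R_2$ has period $\pi$, this
path ends at $(R_2,V_1(-\,\cdot))$. By \eqref{eq:track}, $V_1(z)=V_1(-z)$. This is
impossible, because $V_1$ is nonzero and vanishes outside $U$.
\end{proof}

\section{Open problems}\label{sec:open}

We do not know whether every star-shaped domain has only finitely many positive
solutions of least energy. If so, Theorem~\ref{thm:C}(2) could be formulated for
individual positive solutions. We also do not know the best exponent $\gamma$ there.
In Theorem~\ref{thm:B}, the constants $43$ and $1/14$ have not been optimized, and
it would be interesting to find the exact asymptotics of the best weight as
$\Lambda\to\infty$.

\appendix

\section{Estimates in the Zernike algebra}

We use two facts from \cite{AK}; see also \cite[Appendix C]{Arioli}. First,
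$\cC_\varrho$ is a Banach algebra, and letting $\varrho\downarrow1$ shows that this
includes $\varrho=1$. Second, $\cK$ maps a Zernike function of degree $k$ to a
combination of at most three such functions, of degrees $k-2$, $k$ and $k+2$, with
coefficients $O((1+k)^{-2})$. Let $\Pi_N$ be the projection onto degrees at most
$N$. Then
\begin{equation}\label{eq:tail}
\|(I-\Pi_N)\cK\|_{\cC_\varrho\to\cC_\varrho}\le CN^{-2},\qquad1\le\varrho\le2 .
\end{equation}

\begin{lemma}\label{lem:Z}
Given $\sigma>1$ and $A\ge1$, there are $\varrho>1$ and $C$ with the following
property. For $j=1,2$, let $\|r_j\|_\sigma\le A$, $r_j\ge1/A$, $w_j=T_{r_j}(w_j)$
and $\|w_j\|_X\le A$. Then $w_j\in\cC_\varrho$ and
\[
\|w_1-w_2\|_{\cC_\varrho}\le C\bigl(\|w_1-w_2\|_X+\|r_1-r_2\|_\sigma\bigr).
\]
\end{lemma}

\begin{proof}
We may assume $\sigma\le e$. Take $\rho$ from Theorem~\ref{thm:B} with
$\Lambda=A^2$, and put $\varrho_0=\sqrt\rho$. The real and imaginary parts of
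$\zeta^k$ are Zernike functions of degree $k$. By Theorem~\ref{thm:B}, the map
$r\mapsto q_r=(\Re f_r')^2+(\Im f_r')^2$ is therefore bounded and Lipschitz into
$\cC_{\varrho_0}$ on the given set of boundary functions.

The $q_{r_j}$ are bounded in every $C^k(\overline\D)$, and by Schauder estimates so
are the $w_j$. By Jackson's theorem and orthogonality, the Zernike coefficients of
$w_j$ decay faster than any power of the degree. Hence $\|w_j\|_{\cC_1}\le A_1$,
with $A_1$ depending only on $\sigma$ and $A$.

Let $\varrho=\min\{\varrho_0,2^{1/N}\}$, so that
$\|\Pi_Nw_j\|_{\cC_\varrho}\le2A_1$. By \eqref{eq:tail} we can fix $N$ so large
that
\[
h\longmapsto(I-\Pi_N)\cK\bigl(q_{r_j}(\Pi_Nw_j+h)^3\bigr)
\]
maps the closed ball of radius $A_1$ into itself with Lipschitz constant $1/2$,
both in $\cC_1$ and in $\cC_\varrho$. The two fixed points coincide, and the one in
$\cC_1$ is $(I-\Pi_N)w_j$. Thus $w_j\in\cC_\varrho$. The fixed point is a Lipschitz
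function of $q_{r_j}$ and $\Pi_Nw_j$ in $\cC_\varrho$. Finally, the finite-rank
operator $\Pi_N$ is bounded from $X$ to $\cC_\varrho$.
\end{proof}

\end{document}
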